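\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sy}{\mathcal S^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{Serrin-type overdetermined problems without rotational invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Serrin's problem for elliptic equations $F(D^2u)=0$ in $\R^N$ when $F$ has no rotational symmetry. If $F$ is concave or convex, we prove that a bounded convex domain carrying a solution is a ball. Convexity of the domain cannot be dropped: for every $N\ge6$ we construct a smooth, convex, uniformly elliptic operator for which the problem is solvable in a noncontractible domain. It can be dropped for linear operators, and for all convex operators that are invariant under the coordinate reflections. As an application we obtain Serrin's theorem for the complex $k$-Hessian equations in convex domains and in complete Reinhardt domains, and for the complex Monge--Amp\`ere equation in balanced domains.
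\end{abstract}

\maketitle

\section{Introduction}

Serrin's theorem \cite{Serrin} says that balls are the only bounded $C^2$ domains $\Omega\subset\R^N$ in which the equation $\Delta u=N$ has a solution with
\begin{equation}\label{bc}
u=0\quad\text{and}\quad u_\gamma=c_0\quad\text{on }\partial\Omega .
\end{equation}
Here and below $N\geq2$, $\gamma$ is the outer unit normal and $c_0$ is a positive constant. Serrin used moving planes. A second proof, due to Weinberger \cite{Weinberger}, combines a P function with a Rellich--Pohozaev identity.

Both methods have been carried over to the fully nonlinear problem
\begin{equation}\label{pb}
\begin{cases}
F(D^2u)=0&\quad\text{in }\Omega,\\
u=0&\quad\text{on }\partial\Omega,\\
u_\gamma=c_0&\quad\text{on }\partial\Omega.
\end{cases}
\end{equation}
Brandolini, Nitsch, Salani and Trombetti \cite{BNST} treated the $k$-Hessian equation by integral identities. Gao, Jia and Yan \cite{GJY} gave a proof along Weinberger's lines and extended it to hyperbolic space. Quotients and sums of Hessian operators are studied in \cite{GJZ,GMY,ChengHan}. By moving planes, Silvestre and Sirakov \cite{SS} proved the theorem for $C^1$ uniformly elliptic operators that depend only on the eigenvalues of $D^2u$.

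All these operators are rotationally invariant, and in \cite{SS,GM} this invariance is described as a necessary hypothesis for radial symmetry. Both methods do depend on it. The first needs the equation to be preserved by reflections. In the second, the boundary term of the Rellich--Pohozaev identity can be computed because $\gamma$ is an eigenvector of the coefficient matrix of the linearized operator (see \cite[Section 3]{GJY}). The anisotropic results of \cite{CS09,WX,CS23,LL} are of a different kind, since there the operator and the boundary condition are built from the same norm.

The existence of a radial solution, however, needs no invariance. As soon as $F(aI)=0$ for some $a>0$, problem \eqref{pb} is solved by
\begin{equation}\label{model}
u=\frac a2|x-x_0|^2-\frac{c_0^2}{2a},\qquad \Omega=B_{c_0/a}(x_0).
\end{equation}
So Serrin's question makes sense for every elliptic $F$. In the plane, Mira \cite{Mira} obtained uniqueness among simply connected domains from the Poincar\'e--Hopf theorem, without assuming invariance. That argument is two-dimensional. We know of no result for general non-invariant operators when $N\ge3$.

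Throughout the paper, $F$ is a smooth elliptic function on an open convex set $\mathcal U$ of symmetric matrices, and a solution is a function $u\in C^2(\overline\Omega)$ with $D^2u(\overline\Omega)\subset\mathcal U$. Our first result needs no symmetry of $F$ at all.

\begin{theorem}\label{thmconvex}
Let $F$ be concave or convex, and let $\Omega\subset\R^N$ be a bounded convex $C^2$ domain. If \eqref{pb} has a solution $u$, then $\Omega$ is a ball and $u$ is given by \eqref{model}.
\end{theorem}

For invariant operators, convexity of the domain is superfluous. In the present generality it is essential.

\begin{theorem}\label{thmcounter}
For every $N\geq6$ there are a smooth, convex, uniformly elliptic function $F$ defined on all symmetric $N\times N$ matrices, a constant $c_0>0$, and a bounded smooth domain $\Omega\subset\R^N$ which is not contractible, such that \eqref{pb} has a solution $u\in C^\infty(\overline\Omega)$, with $u<0$ in $\Omega$.
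\end{theorem}

The domain is a thin tube of variable radius around a sphere of codimension three. A finite amount of symmetry is enough to exclude such examples. Let $R_i$ be the reflection that changes the sign of $x_i$.

\begin{theorem}\label{thmrefl}
Let $F$ be convex and defined on all symmetric matrices, and assume $F(R_iZR_i)=F(Z)$ for all $Z$ and $i=1,\dots,N$. Let $\Omega\subset\R^N$ be any bounded $C^2$ domain. If \eqref{pb} has a solution $u$, then $\Omega$ is a ball and $u$ is given by \eqref{model}.
\end{theorem}

After a rotation, Theorem \ref{thmrefl} applies to every linear elliptic equation $a^{ij}u_{ij}=1$ with constant coefficients.

The main nonlinear examples without rotational invariance come from complex analysis. For $\Omega\subset\C^n$ and $1\le k\le n$, consider
\begin{equation}\label{cpb}
\sigma_k(u_{z_i\bar z_j})=C_n^k\quad\text{in }\Omega,\qquad u=0,\quad u_\gamma=c_0\quad\text{on }\partial\Omega .
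\end{equation}
This is the complex counterpart of the problem in \cite{BNST,GJY}. For $k\ge2$ the equation is not preserved by the reflection in any real hyperplane. Recall that $\Omega$ is a \textit{complete Reinhardt domain} if $(\zeta_1z_1,\dots,\zeta_nz_n)\in\Omega$ whenever $z\in\Omega$ and all $|\zeta_j|\le1$. It is \textit{balanced} if $\zeta z\in\Omega$ whenever $z\in\Omega$ and $|\zeta|\le1$.

\begin{theorem}\label{thmcomplex}
Let $\Omega\subset\C^n$ be a bounded $C^2$ domain and let $u\in C^2(\overline\Omega)$ solve \eqref{cpb}. Assume one of the following:
\begin{enumerate}
\item[(i)] $\Omega$ is convex;
\item[(ii)] $\Omega$ is a complete Reinhardt domain;
\item[(iii)] $k=n$ and $\Omega$ is balanced.
\end{enumerate}
Then $\Omega$ is a ball of radius $c_0/2$ and $u=|z-z_0|^2-c_0^2/4$.
\end{theorem}

As far as we know, this is the first Serrin-type theorem for these equations with $k\ge2$. Related symmetry results concern hypersurfaces of constant Levi curvature \cite{HL,MM}, and Monge--Amp\`ere equations on a domain that is already known to be a ball \cite{BB,DWZ}. We do not know whether Theorem \ref{thmcomplex} holds in arbitrary domains. We also leave open whether Theorem \ref{thmcounter} holds for $N\le5$, or for concave $F$.

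The proof of Theorem \ref{thmconvex} uses neither reflections nor integral identities. We apply Hopf's lemma to an extreme eigenvalue of $D^2u$, and we obtain the opposite inequality by differentiating the two boundary conditions. Computations of this type occur in second derivative estimates for the Neumann problem \cite{LTU} and in the study of stable one-phase cones \cite{JS}. For Theorem \ref{thmcounter} we first build $u$ and then fit an operator to the set of its Hessians, a strategy familiar from the work of Nadirashvili and Vl\u adu\c t \cite{NV}.

Section 2 fixes notation and computes the derivatives of $u$ on the boundary. Theorems \ref{thmconvex}, \ref{thmcounter}, \ref{thmrefl} and \ref{thmcomplex} are proved in Sections 3, 4, 5 and 6, respectively.

\section{Preliminary}

\subsection{Elliptic operators}
We write $\Sy$ for the space of real symmetric $N\times N$ matrices, with the inner product $A:B=\tr(AB)$. Subscripts on functions denote derivatives, and repeated indices are summed unless a range is given. Let $F^{ij}$ and $F^{ij,kl}$ be the first and second derivatives of $F$. The operator is \textit{elliptic} if $(F^{ij})>0$ on $\mathcal U$. It is \textit{uniformly elliptic} if $\lambda I\le (F^{ij})\le\Lambda I$ for some constants $0<\lambda\le\Lambda$.

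We use the following regularity theorem of Kinderlehrer and Nirenberg \cite[Theorem 2]{KN}. It is proved by a partial hodograph transform and the boundary regularity theory of \cite{ADN}.

\begin{proposition}[\cite{KN}]
Let $F$ be smooth and elliptic, let $\Omega$ be a bounded $C^2$ domain, and let $u\in C^2(\overline\Omega)$ solve \eqref{pb} with $c_0\neq0$. Then $\partial\Omega$ is of class $C^\infty$ and $u\in C^\infty(\overline\Omega)$.
\end{proposition}

So we may differentiate freely. The linearized operator $L=F^{ij}(D^2u)\partial_i\partial_j$ is uniformly elliptic on $\overline\Omega$, and for every constant vector $e$,
\begin{equation}\label{lin}
Lu_e=0,\qquad Lu_{ee}=-F^{ij,kl}u_{ije}u_{kle}.
\end{equation}
Since $\mathcal U$ is convex, the difference of two solutions of $F(D^2u)=0$ satisfies a linear elliptic equation without lower order terms. In particular, the Dirichlet problem has at most one solution.

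\subsection{Complex Hessian operators}
For a Hermitian $n\times n$ matrix, $\sigma_k$ is the $k$-th elementary symmetric function of its eigenvalues, with $\sigma_{n+1}=0$, and $C_n^k$ is the binomial coefficient. Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The following facts are classical (see \cite{CNS}). The cone $\Gamma_k$ is convex, and it is a connected component of $\{\sigma_k>0\}$. On $\Gamma_k$ the function $\sigma_k^{1/k}$ is concave, its derivative is positive definite, and the Newton--MacLaurin inequalities give
\begin{equation}\label{NM}
\Big(\frac{\sigma_k}{C_n^k}\Big)^{1/k}\le\frac{\sigma_1}{n},\qquad (k+1)\sigma_{k+1}\le\frac{n-k}{n}\sigma_1\sigma_k .
\end{equation}

Identify $\C^n$ with $\R^N$, $N=2n$, and let $\mathcal H$ be the linear map with $\mathcal H(D^2u)=(u_{z_i\bar z_j})$. It sends nonzero nonnegative matrices to nonzero nonnegative matrices, and $\mathcal H(2I)=I$. Hence
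\begin{equation}\label{Fk}
F(Z)=\sigma_k(\mathcal H(Z))^{1/k}-(C_n^k)^{1/k}
\end{equation}
is concave and elliptic on $\mathcal U=\mathcal H^{-1}(\Gamma_k)$, and $F(2I)=0$.

\begin{proposition}\label{adm}
If $u\in C^2(\overline\Omega)$ solves \eqref{cpb}, then it solves \eqref{pb} for the operator \eqref{Fk}, and $u<0$ in $\Omega$.
\end{proposition}

\begin{proof}
Since $u_\gamma>0$, the minimum of $u$ is attained in $\Omega$. At that point $(u_{z_i\bar z_j})$ is nonnegative and $\sigma_k>0$, so it lies in $\Gamma_k$. By connectedness it lies in $\Gamma_k$ on all of $\overline\Omega$. In particular $\Delta u>0$, and so $u<0$ in $\Omega$.
\end{proof}

\subsection{Derivatives on the boundary}
At a point of $\partial\Omega$ we call orthonormal coordinates \textit{adapted} if $e_N=\gamma$ and $e_1,\dots,e_{N-1}$ are principal directions. The principal curvatures $\kappa_1,\dots,\kappa_{N-1}$ are taken to be positive for a ball. Passing to such coordinates preserves ellipticity, concavity and convexity of $F$.

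\begin{proposition}\label{bdry}
Let $u\in C^\infty(\overline\Omega)$ satisfy \eqref{bc}. At each boundary point, in adapted coordinates,
\begin{align}
D^2u&=\operatorname{diag}(c_0\kappa_1,\dots,c_0\kappa_{N-1},u_{NN}),\label{second}\\
u_{ijN}&=\kappa_i\,(u_{NN}-c_0\kappa_i)\,\delta_{ij}\qquad\text{for each }i,j<N.\label{third}
\end{align}
\end{proposition}

\begin{proof}
Near the point, $\partial\Omega$ is a graph $x_N=-\frac12\sum_{i<N}\kappa_ix_i^2+O(|x|^3)$. So any function $f$ that is constant on $\partial\Omega$ satisfies
\[
f_i=0,\qquad f_{ij}=f_N\kappa_i\delta_{ij}\qquad (i,j<N).
\]
The choice $f=u$ gives $u_{ij}=c_0\kappa_i\delta_{ij}$. Next take $f=\frac12|Du|^2$. The first relation gives $u_{iN}=0$, which proves \eqref{second}. The second reads $c_0^2\kappa_i^2\delta_{ij}+c_0u_{ijN}=c_0u_{NN}\kappa_i\delta_{ij}$, which is \eqref{third}.
\end{proof}

\section{Overdetermined problem in convex domains}

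This section contains the proof of Theorem \ref{thmconvex}. Put $s=1$ if $F$ is concave, and $s=-1$ otherwise. Define the number $a$ by
\[
sa=\max\{s\,u_{ee}(x):\ x\in\overline\Omega,\ |e|=1\}.
\]
Thus $a$ is the largest eigenvalue of $D^2u$ over $\overline\Omega$ in the concave case, and the smallest one in the convex case. By this definition and \eqref{lin},
\begin{equation}\label{sub}
s(aI-D^2u)\ge0,\qquad L(su_{ee})\ge0\quad\text{in }\overline\Omega .
\end{equation}

The next lemma is the only place where the convexity of $\Omega$ is used.

\begin{lemma}\label{key}
Let $y\in\partial\Omega$, and let $e$ be either the outer unit normal or a unit principal direction at $y$. If $u_{ee}(y)=a$, then $u_{ee}\equiv a$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
The subsolution $su_{ee}$ attains its maximum at $y$. By the strong maximum principle and Hopf's lemma, it is enough to show that $su_{eeN}(y)\le0$ in adapted coordinates.

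Suppose first that $e=e_1$ is a principal direction. Then $c_0\kappa_1=a$. By \eqref{third}, \eqref{sub} and $\kappa_1\ge0$,
\[
su_{11N}=\kappa_1\,s(u_{NN}-a)\le0 .
\]

Now suppose that $e=e_N$, so that $u_{NN}(y)=a$. The restriction of $u_{ee}$ to $\partial\Omega$ has an extremum at $y$, hence $u_{NNj}(y)=0$ for $j<N$. Therefore the coefficients $F^{jN}$ with $j<N$ drop out of the equation $Lu_N=0$ at $y$. Using \eqref{third} we are left with
\[
F^{NN}\,su_{NNN}=-s\sum_{i,j<N}F^{ij}u_{ijN}=-\sum_{i<N}F^{ii}\,\kappa_i\,s(a-c_0\kappa_i).
\]
Here $F^{NN}>0$, $F^{ii}>0$ and $\kappa_i\ge0$. Moreover $s(a-c_0\kappa_i)\ge0$ by \eqref{second} and \eqref{sub}. Hence $su_{NNN}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconvex}]
By \eqref{sub} and the maximum principle, $a$ is an eigenvalue of $D^2u(y)$ at some $y\in\partial\Omega$. This matrix is diagonal in adapted coordinates, so Lemma \ref{key} provides a unit vector $e$ with $u_{ee}\equiv a$. Since $aI-D^2u$ is semidefinite, it follows that
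\begin{equation}\label{split}
D^2u\,e=ae,\qquad u_e=a\,x\cdot e+b\quad\text{in }\overline\Omega
\end{equation}
for a constant $b$. On the boundary this becomes $c_0\,\gamma\cdot e=a\,x\cdot e+b$. Comparing the points of $\overline\Omega$ where $x\cdot e$ is largest and smallest, we see that $a>0$.

The set $\{\gamma\cdot e=0\}\subset\partial\Omega$ thus lies in a hyperplane orthogonal to $e$. It has empty interior in $\partial\Omega$, because on an open piece of such a hyperplane we would have $\gamma=\pm e$. On the other hand, $D^2u\,\gamma=u_{\gamma\gamma}\gamma$ by \eqref{second}, and together with \eqref{split} this gives $(u_{\gamma\gamma}-a)\,\gamma\cdot e=0$. By continuity,
\[
u_{\gamma\gamma}=a\quad\text{on }\partial\Omega .
\]

Every unit vector $e'$ is the outer normal at some boundary point. Applying Lemma \ref{key} at that point, we get $u_{e'e'}\equiv a$. Hence $D^2u\equiv aI$, and the boundary conditions give \eqref{model}.
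\end{proof}

\section{Overdetermined problem in thin tubes}

We now prove Theorem \ref{thmcounter}. An envelope of paraboloids gives functions that satisfy \eqref{bc} exactly. The work consists in arranging that their Hessians lie in the zero set of a convex elliptic operator. Three parameters $\beta$, $K$, $\eps$ will be fixed, in this order.

For a submanifold $M\subset\R^N$, let $\Pi(p)$ and $\Pi^\perp(p)$ be the orthogonal projections onto the tangent and normal spaces at $p$, and let $h$ be the vector-valued second fundamental form. The letters $\tau,\sigma$ stand for tangent vectors and $\xi,\eta$ for normal vectors. The derivative $\partial_\tau\Pi^\perp$ interchanges the tangent and normal spaces, and
\begin{equation}\label{dPi}
(\partial_\tau\Pi^\perp)\sigma=-h(\tau,\sigma).
\end{equation}
We call a quadratic form \textit{indefinite} if it takes both signs.

\begin{lemma}\label{core}
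For $N\ge6$ there are an embedded sphere $M\subset\R^N$ of dimension $m=N-3$ and a function $\phi\in C^\infty(M)$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\Pi:M\to\Sy$ is an embedding. In particular, $h(\tau,\cdot)=0$ only if $\tau=0$.
\item[(b)] At each critical point of $\phi$, the form $\sigma\mapsto h(\sigma,\sigma)\cdot\xi$ is indefinite for every $\xi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m\ge3$, we can modify a round sphere locally so that it contains a neighbourhood of the origin in the graph of $t\mapsto(t_1t_2,t_1t_3,t_2t_3)$, $t\in\R^m$. At the origin each form $h\cdot\xi$ with $\xi\neq0$ is nonzero and trace free, hence indefinite. This property holds on an open set $V\subset M$, which remains nonempty under $C^2$-small perturbations.

Among pairs of $1$-jets of immersions, the pairs with equal tangent spaces form a submanifold of codimension $3m>2m$. For a fixed $\tau\ne0$, the equation $h(\tau,\cdot)=0$ imposes $3m$ independent conditions on a $2$-jet. So the $2$-jets for which it holds for some $\tau\ne0$ form a semialgebraic set of codimension at least $3m-(m-1)>m$. By the jet and multijet transversality theorems \cite[Chapter II, \S4]{GG}, an arbitrarily small perturbation of the embedding avoids both sets. By \eqref{dPi}, $\Pi$ is then an injective immersion, which proves (a).

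For (b), take a function on the sphere with exactly two critical points, and move both into $V$ by a diffeomorphism of $M$.
\end{proof}

Fix $M$ and $\phi$. For $0<\beta\le1$ let $a=e^{\beta\phi}$, and set
\begin{equation}\label{env}
v_\eps(x)=\min_{p\in M}\Big(\frac{a(p)}2|x-p|^2-\frac{\eps^2}{2a(p)}\Big),\qquad
\Omega_\eps=\{v_\eps<0\}=\bigcup_{p\in M}B_{\eps/a(p)}(p).
\end{equation}
When $\eps=0$ and $x\in M$, the minimum is attained only at $p=x$, and it is nondegenerate. By the implicit function theorem, the minimizer $p$ and the function $v_\eps(x)$ are smooth in $(x,\eps)$ near $M\times\{0\}$. There $Dv_\eps=a(p)(x-p)$, so
\begin{equation}\label{exact}
|Dv_\eps|^2=\eps^2+2a(p)v_\eps .
\end{equation}
Thus for small $\eps>0$ the set $\Omega_\eps$ is a bounded smooth domain, and $v_\eps$ satisfies \eqref{bc} with $c_0=\eps$. Since $\Omega_\eps$ contains $M$ and lies in a tubular neighbourhood of $M$, it retracts onto $M$. In particular it is not contractible.

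For $X=\tau+\xi$, let $Q^\beta_X\in\Sy$ be the matrix of the quadratic form
\begin{equation}\label{Q}
Q^\beta_X[\sigma+\eta]=-h(\sigma,\sigma)\cdot\xi+2\big(\beta\phi_\sigma\,\xi-h(\tau,\sigma)\big)\cdot\eta+\beta\phi_\tau|\eta|^2 .
\end{equation}

\begin{lemma}\label{jets}
On $M$ we have $D^2v_0=a\Pi^\perp$ and $\partial_XD^2v_0=aQ^\beta_X$.
\end{lemma}

\begin{proof}
Let $\eta$ be a small normal vector at $p$, and let $q\in M$. Since $|\eta\cdot(q-p)|\le C|\eta||q-p|^2$, we have $|p+\eta-q|^2\ge|\eta|^2+\frac12|q-p|^2$. Hence, for some constants $c,C>0$,
\[
a(q)|p+\eta-q|^2\ge a(p)|\eta|^2-C|\eta|^2|q-p|+c|q-p|^2\ge a(p)|\eta|^2-\frac{C^2}{4c}|\eta|^4 .
\]
Taking $q=p$ for the upper bound, we find $v_0(p+\eta)=\frac12a(p)|\eta|^2+O(|\eta|^4)$. As $Dv_0=0$ on $M$, this shows that $D^2v_0=a\Pi^\perp$ and that $D^3v_0$ vanishes on three normal vectors. Differentiating $a\Pi^\perp$ along $M$ and using \eqref{dPi}, we get the other components:
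\[
D^3v_0(\tau,\sigma,\sigma')=0,\qquad D^3v_0(\tau,\sigma,\xi)=-a\,h(\tau,\sigma)\cdot\xi,\qquad D^3v_0(\tau,\xi,\eta)=a\beta\phi_\tau\,\xi\cdot\eta .
\]
These combine to give \eqref{Q}.
\end{proof}

The first derivatives of a solution satisfy a linear elliptic equation, so their Hessians must be indefinite or zero. The variation of the radius of the tube is what makes this possible.

\begin{lemma}\label{indef}
At every point of $M$, the form $Q^1_X$ is indefinite for all $X\ne0$.
\end{lemma}

\begin{proof}
Suppose that $Q=Q^1_X$ is semidefinite, where $X=\tau+\xi$. Changing the sign of $X$, we may assume $Q\ge0$. Then $\phi_\tau\ge0$. Put $Y=\phi_\tau\xi$ and $W=h(\tau,\tau)$. For every $\eta$,
\[
0\le Q[\tau+\eta]=-W\cdot\xi+2(Y-W)\cdot\eta+\phi_\tau|\eta|^2 .
\]
This forces $|Y-W|^2\le-Y\cdot W$, that is, $|Y|^2-Y\cdot W+|W|^2\le0$. Hence $Y=W=0$. In particular $Q[\tau]=0$, so $\tau$ lies in the kernel of $Q$, and
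\begin{equation}\label{ker}
h(\tau,\sigma)\cdot\xi=0\quad\text{for all }\sigma .
\end{equation}

Assume $\xi\ne0$. Then $\phi_\tau=0$, so $Q$ vanishes on the normal space, and the mixed term in \eqref{Q} must vanish too. This means $\phi_\sigma\xi=h(\tau,\sigma)$ for all $\sigma$. By \eqref{ker}, we are at a critical point of $\phi$. But there $Q[\sigma]=-h(\sigma,\sigma)\cdot\xi$ is indefinite by Lemma \ref{core}(b), a contradiction.

So $\xi=0$. Now $Q$ vanishes on the tangent space, and again the mixed term vanishes. Thus $h(\tau,\cdot)=0$, and $\tau=0$ by Lemma \ref{core}(a).
\end{proof}

Next we construct the coefficients of the linearized operator along $M$.

\begin{lemma}\label{onM}
If $\beta>0$ is small, there are $\delta>0$ and a smooth field $A$ of positive definite matrices on $M$ such that, for all $p,q\in M$ and $X\in\R^N$,
\begin{equation}\label{AM}
A(p):\partial_XD^2v_0(p)=0,\qquad A(p):\big(D^2v_0(q)-D^2v_0(p)\big)\le-\delta|p-q|^2 .
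\end{equation}
Moreover, the linear map $X\mapsto\partial_XD^2v_0(p)$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{indef}, the spaces $\mathcal V_p=\{Q^1_X:X\in\R^N\}$ have dimension $N$, so they form a smooth bundle over $M$. Each $\mathcal V_p$ is disjoint from the compact convex set of nonnegative matrices of trace one. By separation, $\mathcal V_p^\perp$ contains a positive definite matrix. Extending these matrices to local sections of $\mathcal V^\perp$ and using a partition of unity, we obtain a smooth positive definite field $A_1$ with $A_1(p)\perp\mathcal V_p$.

Let $S_\beta=\beta\Pi+\Pi^\perp$. From \eqref{Q} we read off
\[
S_\beta\,Q^\beta_{\tau+\xi}\,S_\beta=\beta\,Q^1_{\tau+\beta\xi}.
\]
Hence for $\beta>0$ the map $X\mapsto Q^\beta_X$ is injective, and the positive definite matrix $A_\beta=S_\beta A_1S_\beta$ is orthogonal to every $Q^\beta_X$. By Lemma \ref{jets}, it remains to choose $\beta$ so that $A=A_\beta$ satisfies the inequality in \eqref{AM}.

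Its left side is
\[
g_\beta(p,q)=A_\beta(p):\big(e^{\beta\phi(q)}\Pi^\perp(q)-e^{\beta\phi(p)}\Pi^\perp(p)\big),
\]
which is smooth on $[0,1]\times M\times M$. At $q=p$, both $g_\beta$ and its first derivatives in $q$ vanish for $\beta>0$, and by continuity also for $\beta=0$. Therefore $|g_\beta-g_0|\le C\beta|p-q|^2$.

Finally, $A_0=\Pi^\perp A_1\Pi^\perp\ge\lambda\Pi^\perp$ for some $\lambda>0$, and so
\[
g_0(p,q)=-A_0(p):\Pi(q)\le-\lambda\,\Pi^\perp(p):\Pi(q)=-\frac\lambda2|\Pi(p)-\Pi(q)|^2 .
\]
Since $\Pi$ is an embedding, the right side is at most $-2\delta|p-q|^2$ for some $\delta>0$. It suffices to take $C\beta\le\delta$.
\end{proof}

Fix such a $\beta$. To get a similar inequality in the normal directions, we add a term which does not affect the boundary conditions. For $K>0$ set
\begin{equation}\label{ue}
u_\eps=v_\eps-Kv_\eps^2,\qquad H_\eps=D^2u_\eps .
\end{equation}
Then $u_\eps<0$ in $\Omega_\eps$, and $u_\eps$ still satisfies \eqref{bc} with $c_0=\eps$.

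\begin{lemma}\label{nbhd}
If $K$ is large, there are a bounded neighbourhood $U$ of $M$ and a constant $\delta'>0$ with the following property. For every small $\eps>0$ there is a smooth field $B_\eps$ of positive definite matrices on $\overline U$ such that
\begin{equation}\label{support}
B_\eps(x):\big(H_\eps(y)-H_\eps(x)\big)\le-\delta'|x-y|^2\qquad\text{for all }x,y\in\overline U .
\end{equation}
\end{lemma}

\begin{proof}
For $p\in M$ we have $v_0(p+X)^2=\frac14a(p)^2|\Pi^\perp X|^4+O(|X|^5)$. So on $M$ the functions $u_0$ and $v_0$ have the same derivatives up to order three, and for $X=\tau+\xi$,
\[
\partial_X^2H_0=\partial_X^2D^2v_0-Ka^2\big(2|\xi|^2\Pi^\perp+4\xi\otimes\xi\big).
\]
Let $q$ move along a curve in $M$ through $p$ with velocity $\tau$, and differentiate the inequality in \eqref{AM} twice. The acceleration does not contribute, because of the equality in \eqref{AM}. We get $A:\partial_\tau^2D^2v_0\le-2\delta|\tau|^2$. Hence, with $c,C>0$ independent of $K$,
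\begin{equation}\label{hess}
A:\partial_X^2H_0\le-2\delta|\tau|^2+C|\tau||\xi|+(C-cK)|\xi|^2\le-\delta|X|^2\quad\text{on }M,
\end{equation}
provided $K$ is large. We fix such a $K$.

Let $\pi$ be the nearest point projection onto $M$. For $(x,\eps)$ near $M\times\{0\}$, the map $X\mapsto\partial_XH_\eps(x)$ is injective. Let $B_\eps(x)$ be the orthogonal projection of $A(\pi(x))$ onto the orthogonal complement of its image. This is smooth in $(x,\eps)$ and equals $A$ on $M\times\{0\}$, so it is positive definite near $M\times\{0\}$.

By construction, the left side of \eqref{support} equals
\[
\tfrac12B_\eps(x):\partial^2_{y-x}H_\eps(x)+O(|y-x|^3),
\]
uniformly for $(x,\eps)$ near $M\times\{0\}$. By \eqref{hess} and continuity there is $r>0$ such that it is at most $-\frac\delta4|x-y|^2$ whenever $|x-y|\le r$ and $(x,\eps)$ is close to $M\times\{0\}$. For $|x-y|\ge r$, it follows from \eqref{AM} and continuity that the left side of \eqref{support} is at most $-\frac\delta2|x-y|^2$, once $U$ is thin enough and $\eps$ is small enough.
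\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcounter}]
Fix $\eps>0$ so small that Lemma \ref{nbhd} applies and $\overline{\Omega_\eps}\subset U$, and drop the index $\eps$. In view of \eqref{exact} and \eqref{ue}, we only have to find a smooth, convex, uniformly elliptic $F$ on $\Sy$ that vanishes on the compact set $H(\overline\Omega)$.

Let $f(Z)=\sqrt{1+|Z|^2}$. Then $|Df|\le1$, and $D^2f$ is bounded and positive definite. For small $t>0$ define
\[
F_0(Z)=\max_{x\in\overline U}\Big\{B(x):(Z-H(x))+t\big[f(Z)-f(H(x))-Df(H(x)):(Z-H(x))\big]\Big\}.
\]
The function $F_0-tf$ is a maximum of affine functions, hence convex. The $Z$-gradient of the expression in braces differs from $B(x)$ by at most $2t$. So for small $t$ there are constants $0<\lambda\le\Lambda$ with $\lambda I\le DF_0\le\Lambda I$ almost everywhere.

Take $Z=H(y)$ with $y\in\overline\Omega$. By \eqref{support}, the expression in braces is at most $(-\delta'+Ct)|x-y|^2$, and it vanishes at $x=y$. For small $t$ we conclude that $F_0(H(y))=0$, and that the maximum is attained only at the interior point $x=y$, where it is nondegenerate. By the implicit function theorem, $F_0$ is smooth on an open neighbourhood $\mathcal O$ of $H(\overline\Omega)$. There $D^2F_0\ge tD^2f>0$.

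It remains to smooth $F_0$ outside $\mathcal O$. Choose $\chi\in C_c^\infty(\mathcal O)$ with $\chi=1$ on $H(\overline\Omega)$. Let $F_\rho$ be the mollification of $F_0$ at scale $\rho$, and put
\[
F=\chi F_0+(1-\chi)F_\rho .
\]
The function $F_\rho$ is smooth and convex, and $\lambda I\le DF_\rho\le\Lambda I$. On the support of $\chi$, we have $F\to F_0$ in $C^2$ as $\rho\to0$. Thus for small $\rho$ the function $F$ is smooth, convex and uniformly elliptic on $\Sy$, and $F(D^2u)=0$ in $\overline\Omega$.
\end{proof}

\section{Overdetermined problem for reflection invariant operators}

Here we prove Theorem \ref{thmrefl}. A P function bounds $u_{\gamma\gamma}$ from below, and moving planes give symmetry in the coordinate directions. These two facts together force $u$ to be quadratic. The last step will be used again in Section 6, so we state it for a general elliptic $F$.

\begin{lemma}\label{even}
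Let $u$ solve \eqref{pb} in a bounded $C^2$ domain $\Omega\ni0$, and let $aI\in\mathcal U$ satisfy $F(aI)=0$. Suppose that $\Omega$ and $u$ are invariant under $R_1,\dots,R_N$, and that on $\partial\Omega$
\[
u_{\gamma\gamma}\ge a,\qquad x_i\gamma_i\ge0\quad\text{for each }i .
\]
Then $D^2u\equiv aI$.
\end{lemma}

\begin{proof}
Fix $i$. The set $\Omega^+=\Omega\cap\{x_i>0\}$ is connected, because $\Omega$ is connected and symmetric. The function $\psi=u_i-ax_i$ satisfies $L\psi=0$ and vanishes on $\{x_i=0\}$. By \eqref{second},
\[
\psi_\gamma=(u_{\gamma\gamma}-a)\gamma_i\ge0\quad\text{on }\partial\Omega\cap\{x_i>0\}.
\]
By the strong maximum principle and Hopf's lemma, $\psi$ cannot have a negative minimum on $\overline{\Omega^+}$. So $\psi\ge0$ in $\Omega^+$, and $u_{ii}(0)\ge a$.

This holds for every $i$, and $D^2u(0)$ is diagonal by symmetry. Thus $D^2u(0)\ge aI$. Since $F$ is elliptic and vanishes at both matrices, they are equal. Therefore $\psi_i(0)=0$, and Hopf's lemma at the origin gives $\psi\equiv0$. Hence $Du=ax$.
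\end{proof}

In the rest of this section, $F$, $\Omega$ and $u$ are as in Theorem \ref{thmrefl}.

\begin{lemma}\label{Pconvex}
We have $u<0$ in $\Omega$. There is $a>0$ with $F(aI)=0$, and $u_{\gamma\gamma}\ge a$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
The equation can be written as $a^{ij}(x)u_{ij}=-F(0)$ with elliptic coefficients. Since $u$ takes negative values, the maximum principle shows that $F(0)<0$, and then that $u<0$ in $\Omega$. At a minimum point of $u$ we have $0\le D^2u\le\lambda I$ for some $\lambda>0$, so $F(\lambda I)\ge0$. This gives $a$.

Let $W=D^2u-aI$ and $P=|Du|^2-2au$. By convexity, $0=F(aI)\ge F(D^2u)-F^{ij}W_{ij}=-F^{ij}W_{ij}$. Using \eqref{lin},
\[
LP=2F^{ij}W_{il}W_{jl}+2aF^{ij}W_{ij}\ge0 .
\]
Since $P$ is constant on $\partial\Omega$, it attains its maximum there. Hence $0\le P_\gamma=2c_0(u_{\gamma\gamma}-a)$.
\end{proof}

\begin{lemma}\label{planes}
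After a translation, $0\in\Omega$, both $\Omega$ and $u$ are invariant under $R_1,\dots,R_N$, and $x_i\gamma_i\ge0$ on $\partial\Omega$ for each $i$.
\end{lemma}

\begin{proof}
We run Serrin's argument \cite{Serrin} in the direction $e_1$. Let $x^\lambda$ be the reflection of $x$ in $T_\lambda=\{x_1=\lambda\}$, and let $u^\lambda(x)=u(x^\lambda)$. Decrease $\lambda$ from $\max_{\overline\Omega}x_1$ until the first critical position. There, either the reflection of $\Sigma=\Omega\cap\{x_1>\lambda\}$ is internally tangent to $\partial\Omega$ at a point off $T_\lambda$, or $T_\lambda$ is orthogonal to $\partial\Omega$ at a point $y$. In both cases $\gamma_1\ge0$ on $\partial\Omega\cap\{x_1\ge\lambda\}$.

By the invariance of $F$, the function $w=u-u^\lambda$ satisfies
\[
b^{ij}w_{ij}=0\quad\text{in }\Sigma,\qquad b^{ij}=\int_0^1F^{ij}\big(tD^2u+(1-t)D^2u^\lambda\big)\,dt ,
\]
and $w\ge0$ by the maximum principle. On $T_\lambda$ we have $D^2u^\lambda=R_1D^2uR_1$. The substitution $t\mapsto1-t$ shows that $(b^{ij})$ commutes with $R_1$ there. Hence $|b^{1j}|\le C|x_1-\lambda|$ for $j\neq1$, which is the condition on the coefficients in Serrin's corner lemma \cite[Lemma 2]{Serrin}. That lemma says that a positive solution in $\Sigma$ cannot vanish together with its first and second derivatives at an orthogonal corner.

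In the first case, $w$ and $Dw$ vanish at the reflection of the point of tangency. In the second case, $\gamma_1$ restricted to $\partial\Omega\cap T_\lambda$ has a minimum at $y$, so $e_1$ is a principal direction at $y$. By \eqref{second}, $D^2u(y)$ commutes with $R_1$, and so $w$, $Dw$ and $D^2w$ vanish at $y$. By Hopf's lemma or the corner lemma, $w\equiv0$ in a component of $\Sigma$. Since $u<0$ in $\Omega$ and $\Omega$ is connected, it follows that $\Omega$ and $u$ are symmetric about $T_\lambda$. Moreover $\Omega$ contains the segment from $x$ to $x^\lambda$ for each $x\in\Omega$.

We repeat this for $e_2,\dots,e_N$ and place the origin at the intersection of the $N$ hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrefl}]
Lemmas \ref{Pconvex} and \ref{planes} verify the hypotheses of Lemma \ref{even}. So $D^2u\equiv aI$, and \eqref{model} follows.
\end{proof}

\section{Overdetermined problem in $\C^n$}

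This section is devoted to Theorem \ref{thmcomplex}. Let $u$ solve \eqref{cpb}. By Proposition \ref{adm}, the results above apply with the operator \eqref{Fk}. We begin with the complex version of the P function of Philippin and Safoui \cite{PS}, which is also the one used in \cite{GJY}.

\begin{lemma}\label{Pcomplex}
The function $P=|Du|^2-4u$ satisfies $P\le c_0^2$ in $\Omega$, and $u_{\gamma\gamma}\ge2$ on $\partial\Omega$. If $k=n$ and $P$ is constant, then $D^2u\equiv2I$.
\end{lemma}

\begin{proof}
At a given point, choose unitary coordinates in which $(u_{z_i\bar z_j})$ is diagonal with entries $\lambda_i$, and put $f_i=\partial\sigma_k/\partial\lambda_i>0$. There $L$ is a positive multiple of $\sum_if_i\partial_{z_i}\partial_{\bar z_i}$. Since $P=4\sum_l|u_{z_l}|^2-4u$, we get from \eqref{lin} and \eqref{NM}
\begin{align*}
\frac14\sum_if_iP_{z_i\bar z_i}&=\sum_{i,l}f_i|u_{z_iz_l}|^2+\sum_if_i(\lambda_i^2-\lambda_i)\\
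&=\sum_{i,l}f_i|u_{z_iz_l}|^2+\sigma_1\sigma_k-(k+1)\sigma_{k+1}-k\sigma_k\\
&\ge\sum_{i,l}f_i|u_{z_iz_l}|^2+k\sigma_k\Big(\frac{\sigma_1}n-1\Big)\ge0 .
\end{align*}
Thus $P\le c_0^2$ by the maximum principle, and $0\le P_\gamma=2c_0(u_{\gamma\gamma}-2)$. If $P$ is constant, then $u_{z_iz_l}=0$ and $\sigma_1=n$. For $k=n$ we also have $\prod_i\lambda_i=1$, so all $\lambda_i=1$.
\end{proof}

The next two lemmas concern the Monge--Amp\`ere equation. The first is an Alexandrov--Bakelman--Pucci argument in the form used by Cabr\'e \cite{Cabre}.

\begin{lemma}\label{ABP}
If $k=n$, then $|\Omega|\ge|B_{c_0/2}|$.
\end{lemma}

\begin{proof}
For $|p|<c_0$, the function $u-p\cdot x$ has positive outer normal derivative, so it attains its minimum in $\Omega$. Hence $Du$ maps the set $\{D^2u\ge0\}$ onto a set containing $B_{c_0}$. Let $J$ be the complex structure. The eigenvalues of $\frac12(D^2u+J^TD^2uJ)$ are twice those of $(u_{z_i\bar z_j})$, each repeated twice. So on $\{D^2u\ge0\}$, the concavity of $\det^{1/2n}$ gives
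\[
\det D^2u\le4^n\det(u_{z_i\bar z_j})^2=4^n .
\]
By the area formula, $|B_{c_0}|\le4^n|\Omega|$.
\end{proof}

The second is a Saint-Venant type inequality. It rests on a Rellich--Pohozaev identity and on a localization formula for the circle action, and it is close in spirit to the symmetrization theorem of Berman and Berndtsson \cite{BB}.

\begin{lemma}\label{SV}
If $k=n$ and $\Omega$ is balanced, then
\[
(n+1)\int_\Omega(-u)\,dx\ge|\Omega|\Big(\frac{|\Omega|}{|B_1|}\Big)^{1/n}.
\]
\end{lemma}

\begin{proof}
By uniqueness, $u(e^{it}z)=u(z)$. Put $\mu=\frac12x\cdot Du$. For $z\in\overline\Omega\setminus\{0\}$, the function $\zeta\mapsto u(\zeta z)$ is radial and strictly subharmonic on the closed unit disc, so $\mu(z)>0$. Near the origin, $\mu=u_{z_i\bar z_j}(0)z_i\bar z_j+O(|z|^3)$. Since the determinant is one, $|\{\mu<r\}|/r^n\to|B_1|$ as $r\to0$.

Let $\theta=\frac{\sqrt{-1}}4(\bar\partial u-\partial u)$. The equation says that $(d\theta)^n=n!\,dx$. As $u$ is a plurisubharmonic defining function, the form $\frac1{n!}\theta\wedge(d\theta)^{n-1}$ induces a positive measure $\nu$ on $\partial\Omega$. By Stokes' theorem, $\nu(\partial\Omega)=|\Omega|$.

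Let $T$ be the generator of the circle action. The form $\alpha=\theta/\mu$ is invariant and $\alpha(T)=\frac12$. By Cartan's formula, $d\alpha(T,\cdot)=0$. Hence $(d\alpha)^n=0$ away from the origin, which means that
\begin{equation}\label{loc}
\mu\,(d\theta)^n=n\,d\mu\wedge\theta\wedge(d\theta)^{n-1}.
\end{equation}
Equivalently, the form $\mu^{-n}\theta\wedge(d\theta)^{n-1}$ is closed. We apply Stokes' theorem on $\Omega\cap\{\mu>r\}$, then on $\{\mu<r\}$, and let $r\to0$. This gives
\begin{equation}\label{mom1}
\int_{\partial\Omega}\mu^{-n}\,d\nu=\lim_{r\to0}r^{-n}|\{\mu<r\}|=|B_1| .
\end{equation}
By \eqref{loc} we also have $d\big(\mu\,\theta\wedge(d\theta)^{n-1}\big)=\frac{n+1}n\mu\,(d\theta)^n$. Therefore
\begin{equation}\label{mom2}
\int_{\partial\Omega}\mu\,d\nu=\frac{n+1}n\int_\Omega\mu\,dx=(n+1)\int_\Omega(-u)\,dx .
\end{equation}
The lemma follows from \eqref{mom1}, \eqref{mom2} and Jensen's inequality for the convex function $t^{-n}$ and the probability measure $\nu/|\Omega|$.
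\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcomplex}]
In each case it is enough to show that $D^2u\equiv2I$.

(i) The operator \eqref{Fk} is concave, so Theorem \ref{thmconvex} gives $D^2u\equiv aI$, and the equation forces $a=2$.

(ii) By uniqueness, $u$ depends only on $|z_1|,\dots,|z_n|$. So it is even in each of the $2n$ real coordinates. Since $\Omega$ is complete, $0\in\Omega$, and moving one real coordinate of a boundary point towards zero keeps the point in $\overline\Omega$. Thus $x_i\gamma_i\ge0$ on $\partial\Omega$ for each $i$. By Lemma \ref{Pcomplex}, we can apply Lemma \ref{even} with $a=2$.

(iii) By \eqref{NM} we have $\Delta u=4\sigma_1\ge4n$. Integrating by parts and using Lemma \ref{Pcomplex},
\[
4(n+1)\int_\Omega(-u)\,dx\le\int_\Omega(-u)(\Delta u+4)\,dx=\int_\Omega P\,dx\le c_0^2|\Omega| .
\]
By Lemmas \ref{ABP} and \ref{SV}, the left side is at least $c_0^2|\Omega|$. So $P\equiv c_0^2$, and Lemma \ref{Pcomplex} gives $D^2u\equiv2I$.
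\end{proof}

\end{document}
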